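# Sharp bounds for the singular strata of the n-qubit hyperdeterminant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $X=X_n=(\mathbb P^1)^n$ and $V=V_n=H^0(X,\mathcal O(1,\dots,1))$. In an affine chart, $V$ is the $2^n$-dimensional space of multi-affine polynomials. The Segre variety $X\subset\mathbb P(V^*)$ consists of the separable $n$-qubit states. Its dual $X^*\subset\mathbb P(V)$ is the zero set of the hyperdeterminant and parametrizes the singular hyperplane sections. We write $\sigma_k(X)$ and $\operatorname{Tan}(X)$ for the secant and tangential varieties.

### Known results

Holweck, Luque and Thibon [HLT, Theorem 2] stratify $X_4^*$ by the singularities $A_1,2A_1,3A_1,A_2,A_3,D_4$ of the sections, and interpret several strata as duals of secant and tangential varieties. For general $n$ they treat only codimension two. Building on Weyman and Zelevinsky [WZ], they show that $\operatorname{Sing}X^*=\sigma_2(X)^*\cup\operatorname{Tan}(X)^*$ for $n\ge5$ [HLT, Theorem 1].

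The best results I know for many nodes are the following.

* Catalisano, Geramita and Gimigliano [CGG] proved that $\sigma_k(X_n)$ always has the expected dimension, except that $\dim\sigma_3(X_4)=13$.
* Bocci and Chiantini [BC] proved that a general section singular at $k$ general points has isolated singularities there if $n\ge6$ and $k\le2^{n-1}/n$. They conjectured that, for $n\ge6$, a general tensor of rank $k\le\lfloor2^n/(n+1)\rfloor$ has a unique decomposition.
* Casarotti and Mella [CM], improving on [BBC], proved this uniqueness for $k\le\lfloor2^n/(n+1)\rfloor-1$. This leaves the last subgeneric rank open whenever $n+1$ is not a power of $2$. That rank was checked by computer for $n\le13$ [COV].

### Definitions

A *type* is an isolated hypersurface singularity, up to isomorphism and adding squares of new variables. It is represented by some $g\in(y_1,\dots,y_c)^3$, with Tjurina algebra $R=\mathbb C\{y\}/(g,\partial g)$. For the node $A_1$ we have $c=0$ and $R=\mathbb C$. Put $\tau=\dim R$ and $\omega=\dim\Omega_{R/\mathbb C}$.

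Let $\Theta\cong\operatorname{Spec}R$ be a subscheme of $X$ with ideal $I$. A function $f$ is *singular along* $\Theta$ if it lies in
$$I'=\{f\in I:\partial_jf\in I\text{ for all }j\}.$$
By the conormal sequence $I\to R^n\to\Omega_{R/\mathbb C}\to0$, this amounts to
$$w_n=(n+1)\tau-\omega$$
linear conditions on germs. We call $f$ *exact* at $\Theta$ if $(f,\partial f)=I$ locally. Then $f=0$ has a singularity of the given type, since in a fixed dimension the Tjurina algebra determines the singularity [MY].

Put $\kappa=1$ for the node and $\kappa=c\tau-\omega$ otherwise. The latter is $\dim I/I'$ for the embedding in $\mathbb C^c$, so it is positive. For $A_m$ one finds $w_n=mn+1$ and $\kappa=1$. For $D_4$ one finds $w_n=4n$ and $\kappa=4$.

Let $S$ be a finite list of types. A *configuration* $\Theta$ is a tuple of embeddings of the corresponding schemes $\operatorname{Spec}R$ in $X$, with disjoint images. Let $L(\Theta)\subset V$ be the space of forms singular along all of them, and put
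$$e=2^n-\sum_S w_n .$$
We call $S$ **good** in $X_n$ if $e\ge1$ and, for general $\Theta$, the space $L(\Theta)$ has dimension $e$ and its general member is exact at every point of $\Theta$.

Let $J(S)\subset\mathbb P(V^*)$ be the closure of the union of the spans of general configurations. For $a$ nodes and $b$ cusps, this is the join of $a$ copies of $X$ and $b$ copies of $\operatorname{Tan}(X)$.

### New results

**Theorem A.** *Let $n\ge2$, $k\ge1$ and $k(n+1)<2^n$. Then $k$ nodes are good in $X_n$ if and only if $(n,k)\ne(4,3),(5,5)$.*

**Theorem B.** *Fix a finite set of types, and let $\kappa_0$ be the largest of their invariants $\kappa$. There is $n_0$ such that the following holds for all $n\ge n_0$ and all lists $S$ of these types, of any length.*

1. *A list $S=(A_{m_1},\dots,A_{m_r})$ is good if and only if $\sum(m_in+1)<2^n$. Otherwise $L(\Theta)=0$ for general $\Theta$.*
2. *An arbitrary list is good if $e\ge3\kappa_0$. If $e\le-3\kappa_0$, then $L(\Theta)=0$ for general $\Theta$.*

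Each good list gives a stratum of the hyperdeterminant, with an explicit dual.

**Proposition C.** *Let $S$ be good, and let $f$ be a general point of $J(S)^*$.*

1. *$J(S)^*$ has codimension $\sum\tau$ in $\mathbb P(V)$. The section $f=0$ has the singularities $S$ and no others.*
2. *The family of hyperplane sections is a versal deformation of all these singularities simultaneously. Thus $X^*$ is, near $f$, the transversal union of their discriminants, up to smooth factors.*
3. *If all types in $S$ are of the form $A_m$, then $\dim J(S)=\sum w_n-1$. A general point of $J(S)$ lies in the span of exactly one subscheme $\Theta$ of the given kind.*

In particular, for all $n\ge6$ and $k(n+1)<2^n$, the variety $\sigma_k(X)^*$ is a $k$-nodal stratum of codimension $k$, and the general tensor of rank $k$ has a unique decomposition. **This proves the Bocci–Chiantini conjecture in every subgeneric rank.** It proves the whole conjecture when $n+1$ is not a power of $2$.

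Theorem B extends the description of strata in [HLT] to every isolated singularity, and to as many singular points as the dimension count allows. The bound is exact for the types $A_m$. For other types it is exact up to a constant independent of $n$.

I do not treat uniqueness when $k(n+1)=2^n$, or strata whose singular points are in special position. The single case $(n,k)=(6,9)$ is quoted from a computation in [BC]. No other part of the proofs needs a computer.

Splitting along factors is a standard method [AOP], and Lemma 5 adapts the stationarity argument of Ådlandsvik, Nenashev, and Taveira Blomenhofer and Casarotti [TC]. The main new step is Proposition 2(b), which controls the singularities even when $\dim L(\Theta)=1$.

## 2. Proof of Proposition C

Write $\mathfrak m$ for the maximal ideal at a point of $\Theta$. A function singular along $\Theta$ is exact if and only if it and its partial derivatives span $I/\mathfrak mI$. This is an open condition. Since $\mathfrak m^\tau\subset I$, singularity and exactness depend only on the jet of order $\tau+1$.

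Configurations form a smooth irreducible variety. Over the open subset where the conditions on $V$ are independent, the pairs $(\Theta,f)$ with $f\in L(\Theta)$ form a vector bundle $\mathcal I$. It is stable under permuting points of the same type. Hence, to prove goodness, it suffices to find, for each type in $S$, a pair in $\mathcal I$ that is exact at *one* point of that type. Sublists of good lists are good.

Now let $S$ be good and let $(\Theta,f)\in\mathcal I$ be general. Write $V(-\Theta)$ for the forms vanishing on $\Theta$. The maps $V\to\bigoplus\mathcal O/I'$ and $\partial_j:\mathcal O/I'\to\mathcal O/I$ are onto. Therefore:

$(*)$ For each $j$, the forms not involving $x_j$ surject onto $\mathcal O(\Theta)$.

A first-order motion of $\Theta$ is given by a local vector field $D$ at each point. The tangent space to $\mathcal I$ is defined by $\dot f+Df\in I'$ at each point. This forces $\dot f\in I$. Conversely, by exactness every $\dot f\in I$ has the form $uf-Df$, and $uf\in I'$. So the differential of $\mathcal I\to V$ has image $V(-\Theta)$, which has codimension $\sum\tau$ by $(*)$. The dual of the projectivized closure of the image is therefore $J(S)$. By biduality, that closure is $J(S)^*$.

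Suppose the general $f$ has a singular point $q\notin\Theta$. Near a general point of $\mathcal I$ we may choose $q$ holomorphically. Differentiating $f(q)=0$ shows that $V(-\Theta)$ vanishes at $q$. Hence evaluation at $q$ factors through a functional $\varphi$ on $\mathcal O(\Theta)$. In a chart containing $q$ and $\Theta$, $(*)$ shows that $\varphi$ kills every ideal $(x_j-q_j)\mathcal O(\Theta)$. These ideals sum to $\mathcal O(\Theta)$, so $\varphi=0$, which is absurd. This proves (1).

The Kodaira–Spencer map is $V\to\mathcal O(\Theta)$, which is onto. As there are no other singular points, (2) follows.

For (3), the pairs consisting of a subscheme $\Theta$ and a functional $\varphi\in\mathcal O(\Theta)^*$ form an irreducible variety of dimension $\sum(m_in+1)$. It dominates the cone over $J(S)$. The image of the differential is spanned by $\mathcal O(\Theta)^*$ and the functionals $f\mapsto\varphi(Df)$. For general $\varphi$ the pairing $(a,b)\mapsto\varphi(ab)$ is nondegenerate, so this image is $L(\Theta)^\perp$.

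The map is therefore generically finite, and all preimages of a general point are general. The tangent space to $J(S)$ at that point determines $L(\Theta)$. By (1), it also determines $\Theta$, as the singular scheme of a general member of $L(\Theta)$. ∎

## 3. A criterion for goodness

Put $d=n-2$ and $Z=X_d$, so that $X=Z\times\mathbb P^1\times\mathbb P^1$. Write
$$f=f_0+sf_1+stf_2+tf_3,\qquad f_i\in V_d .$$
The indices, taken mod $4$, are the vertices of a square. The maps $s\mapsto1/s$ and $s\leftrightarrow t$ generate its symmetries, so every construction below can be rotated or reflected.

A *piece* is a subspace of $V^*$ with two properties. It is a limit, in the Grassmannian, of the independent conditions imposed by one or several singular points. It is also a direct sum of spaces of conditions on $f_0,f_1,f_2,f_3$. The dimensions of these four spaces form its *load*.

The basic example is a *plain piece* at vertex $0$. Take $\Theta\subset Z$ imposing $w_d$ independent conditions on $V_d$, and place it at $s=t=0$. Then $f_0$ must be singular along $\Theta$, and $f_1,f_3$ must vanish on $\Theta$. The load is $(w_d,\tau,0,\tau)$.

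A *placement* of $S$ is a collection of pieces accounting for all of $S$, moved by independent general elements of $G=\mathrm{SL}_2^d$ acting on $Z$. Its *slack* $e_i$ is $2^d$ minus the total load at vertex $i$. Thus $\sum e_i=e$. The contribution of a piece to $f_i$ is *light* if it consists of vanishing at one point, and *heavy* otherwise.

**Lemma 1.** *Let $0\ne W\subset V_d$ be a subspace and let $q\in Z$ be general. Then $W(-q)$ is a hyperplane of $W$. If $\dim W\ge2$, it meets any given nonempty Zariski open subset of $W$.*

*Proof.* The first claim is clear. If $\dim W\ge2$, infinitely many hyperplanes $W(-q)$ occur, while a proper closed subset contains only finitely many hyperplanes. ∎

Suppose the heavy conditions on $f_i$ are independent. By Lemma 1, the full solution space for $f_i$ has dimension $\max(e_i,0)$. If $e_i\ge1$, any open property of some solution of the heavy conditions also holds for some full solution.

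**Proposition 2.** *Consider a placement in which the heavy conditions on each $f_i$ are independent. If all $e_i\le0$, then $L(\Theta)=0$ for general $\Theta$.*

*Suppose instead that all $e_i\ge0$ and $e_2\ge1$. Suppose there is a plain "test" piece $\Theta_0$ at vertex $2$, supported at $z_0$, and that some solution of the heavy conditions on $f_2$ is exact at $\Theta_0$. Assume one of the following.*

* *(a) $e_0\ge1$.*
* *(b) There is a plain piece of some type $A_m$ at vertex $0$, and the test type has $d-c\ge3$. Moreover, either the test type is the node, or for $i=1,3$ some solution of the heavy conditions on $f_i$ has $df_i(z_0)\ne0$.*

*Then a general configuration imposes independent conditions, and the general member of $L(\Theta)$ is exact at all points of the test type.*

*Proof.* If all $e_i\le0$, the pieces span $V^*$. Hence so do the conditions of nearby configurations.

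If all $e_i\ge0$, the pieces are independent. So are the conditions of nearby configurations, and every solution is a limit of solutions for these. By §2 it suffices to find one solution that is exact at $\Theta_0$. The same applies if we replace a piece by an actual singular point of its type, provided all conditions stay independent.

Fix a solution $f_2$ that is exact at $\Theta_0$. In the coordinates $s'=1/s$ and $t'=1/t$ at the test point,
$$f=f_2+t'f_1+s'f_3+s't'f_0. \tag{1}$$
The conditions on $f_0$ do not involve the test piece. So in case (a) there is a solution with $f_0(z_0)\ne0$, and $f_2+s't'f_0$ is exact.

Assume (b). Delete the given $A_m$ piece, and let $U_i$ be the solution space of the remaining conditions on $f_i$. Since the original conditions were independent, a general curvilinear scheme $\Gamma\subset Z$ of length $m$ has two properties:

* (i) being singular along $\Gamma$ imposes $md+1$ independent conditions on $U_0$;
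* (ii) $U_1$ and $U_3$ surject onto $\mathcal O(\Gamma)$.

Since $U_0$ does not depend on $z_0$, property (i) also holds for a general $\Gamma$ supported at $z_0$.

For $i=1,3$ choose $f_i\in U_i$ with $\ell_i=df_i(z_0)\ne0$. If the test type is not the node, this is possible by hypothesis and Lemma 1. If it is the node, then $U_i=W(-z_0)$, where $\dim W\ge2$ and $W$ does not depend on $z_0$. The choice is then possible because a nonconstant ratio of members of $W$ has nonzero differential at the general point $z_0$.

*Step 1: exactness depends on one number.* Let $f_0\in U_0$ and $\gamma=f_0(z_0)$. Let $I$ be the ideal of $\Theta_0$ in $X$. By (1), modulo $\mathfrak mI$, the function $f$ and its derivatives are
$$f_2,\qquad \partial_jf_2+t'\partial_jf_1(z_0)+s'\partial_jf_3(z_0),\qquad f_3+\gamma t',\qquad f_1+\gamma s'.$$
These span $I/\mathfrak mI$ when $|\gamma|$ is large. So $f$ is exact at $\Theta_0$ unless $\gamma$ lies in a fixed finite set $B$.

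*Step 2: moving the deleted point towards $z_0$.* Use an affine chart with $z_0=0$. Let $Q$ be the quadratic part of $f_2$. It has rank $d-c\ge3$, so the rational function $h_0=\ell_1\ell_3/Q$ is nonconstant. Put $h=f_1f_3/f_2$.

Take a general polynomial arc $\theta(\zeta)$ of degree $m$ with $\theta(0)=0$, and put $x=\theta'(0)$. Then $Q(x)\ne0$ and $h_0(x)\notin B$. Let $\Gamma_\varepsilon$ be the image under $\theta$ of the scheme $(\zeta-\varepsilon)^m=0$. Property (i) holds for $\Gamma_0$. The scheme $\Gamma_1$ is general, so (ii) holds for $\Gamma_\varepsilon$ for all small $\varepsilon\ne0$.

As $\varepsilon\to0$, we have $h(\varepsilon v)\to h_0(v)$ uniformly for $v$ near $x$. By Cauchy's estimates, the derivatives of $h$ of order at most $m$ at $\theta(\varepsilon)$ are $O(|\varepsilon|^{-m})$.

A function $F$ is singular along $\Gamma_\varepsilon$ if and only if $F(\theta(\varepsilon))=0$ and each $(\partial_jF)\circ\theta$ vanishes to order at least $m$ at $\varepsilon$. These $md+1$ functionals are holomorphic in $\varepsilon$ and involve derivatives of order at most $m$. They are independent on $U_0$ at $\varepsilon=0$. Hence there is $f_0^\varepsilon\in U_0$, of norm $O(|\varepsilon|^{-m})$, such that $F=f_0^\varepsilon-h$ is singular along $\Gamma_\varepsilon$.

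The function $h\circ\theta$ extends holomorphically over $0$, with value $h_0(x)$. Thus $F\circ\theta$ is holomorphic and $O(|\varepsilon|^{-m})$ on a fixed disc. It vanishes to order at least $m+1$ at $\varepsilon$. By the Schwarz lemma its value at $0$ is $O(|\varepsilon|)$. Therefore
$$f_0^\varepsilon(z_0)\longrightarrow h_0(x)\notin B.$$
For small $\varepsilon\ne0$, Step 1 shows that the form $f$ with components $f_0^\varepsilon,f_1,f_2,f_3$ is exact at $\Theta_0$.

*Step 3: restoring the deleted point.* We have
$$f=f_2\,(s+f_3/f_2)(t+f_1/f_2)+F.$$
So $f$ is singular along the image $\widetilde\Gamma$ of $\Gamma_\varepsilon$ under $z\mapsto(z,-f_3/f_2,-f_1/f_2)$.

The conditions imposed by $\widetilde\Gamma$ fall into three groups: the value together with the $z$-derivatives, the $s$-derivative, and the $t$-derivative. On $U_0\oplus sU_1\oplus tU_3$ they form a block triangular system. Its diagonal blocks are surjective by (i) and (ii). So all conditions remain independent when $\widetilde\Gamma$ replaces the deleted piece. ∎

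We will adjust slacks by moving load around the square. For $v\in\mathbb R^4$ with mean $\bar v$, put $\|v\|=\frac12\sum|v_i-\bar v|$. Taking partial sums gives:

$(**)$ Any integer change $v$ of the loads with sum zero is achieved by unit transfers $i\to i+1$, with at most $\|v\|$ transfers along each edge.

## 4. Proof of Theorem A

### The pair piece

Write $Z=Y\times X_2$ with $Y=X_{d-2}$. Take $y\in Y$, and points $u,u'\in X_2$ differing in both coordinates. Put nodes at $(y,u,0,0)$ and $(y,u',\varepsilon,0)$.

A form on $X_3$ that is singular at two points differing in all three coordinates is zero. Apply this to the restriction of $f_0+sf_1$ to $\{y\}\times X_2\times\mathbb P^1$. As $\varepsilon\to0$, the conditions tend to the following.

* $f_0$ vanishes on $\{y\}\times X_2$ and is singular at $(y,u)$ and $(y,u')$.
* $f_1$ vanishes on $\{y\}\times X_2$.
* $f_3$ vanishes at $(y,u)$ and $(y,u')$.

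Call the first a *pair condition* and each of the other two a *side condition*. The load is $(2d,4,0,2)$, whereas two plain nodes have load $(2d+2,2,0,2)$. So this piece, written $0\to1$, moves two units of load from vertex $0$ to vertex $1$.

**Lemma 3.** *Impose on $V_d$ general double points and pair conditions, with $\alpha$ singular points in all, and $\rho$ general side conditions. Put $p=\lceil\alpha/4\rceil$ and $p'=\lceil\alpha/2\rceil-p$. Suppose that $p$ nodes are good in $X_{d-2}$ and that*
$$M:=(d-1)p+2p'+\rho<2^{d-2}.$$
*Then the conditions are independent, and some solution is exact at any chosen unpaired double point.*

*Proof.* Add a double point if $\alpha$ is odd, and group the unpaired double points in couples. There are $p+p'$ couples and pairs in all, and $p'\le p$.

Decompose $g\in V_d$ along $X_2$ into $g_0,\dots,g_3\in V_{d-2}$, as in §3. Specialize the $X_2$-coordinates of $p$ of the couples and pairs to the opposite vertices $0,2$. Specialize those of the others to the vertices $1,3$. Put the points $u,u'$ of the side conditions at $0,2$. Keep the $Y$-coordinates general.

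The conditions now split into general double and simple points of $Y$, imposed on each $g_j$ separately. Each $g_j$ gets at most $p$ double points and at most $M$ conditions. By hypothesis and Lemma 1, these conditions are independent and all four solution spaces are nonzero.

Suppose the chosen double point lies over $y$ at vertex $j$. Choose a solution $g_j$ exact at $y$. The conditions on $g_{j+2}$ do not involve $y$, so we can choose a solution with $g_{j+2}(y)\ne0$. Set the other two components to zero. The resulting $g$ is exact at the chosen point, and semicontinuity finishes the proof. ∎

### Small values of $n$

The polynomial $\sum_{i<j}x_ix_j$ has a node at the origin, and for $n=4$ also at $(\infty,\dots,\infty)$. The conditions at these points concern distinct coefficients. This settles $(n,k)=(2,1),(3,1),(4,2)$.

The case $(4,3)$ is not good, because the conditions have rank $14$ [CGG]. In suitable coordinates, $L(\Theta)$ is spanned by $(x_1-x_2)(x_3-x_4)$ and $(x_1-x_3)(x_2-x_4)$, which are singular along a curve. So the trinodal stratum of $X_4^*$ is not $\sigma_3(X_4)^*$, contrary to its label in [HLT].

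The case $(5,5)$ is not good by Proposition C(3), since the general tensor of rank $5$ in $V_5^*$ has more than one decomposition [BC, Proposition 4.1].

For $(6,9)$, the conditions are independent by [CGG], and the singular points are isolated by [BC, §4]. So $\mathcal I\to V$ is generically finite onto its image, and hence generically immersive. The kernel of its differential is the sum of the kernels of the Hessians at the nine points. These points are therefore nodes.

For the other cases with $n\le12$, put $a_i$ nodes at vertex $i$ and combine some of them into pair pieces. The slacks are
$$e_i=2^{n-2}-(n-1)a_i-a_{i-1}-a_{i+1}+2\,\#\{\text{pairs from }i\}-2\,\#\{\text{pairs to }i\}.$$

| $n$ | $k$ | $(a_0,a_1,a_2,a_3)$ | pairs | slacks | $\max M$ | $2^{n-4}$ |
|---|---|---|---|---|---|---|
| 5 | 4 | (1,1,1,1) | none | (2,2,2,2) | | |
| 6 | 8 | (2,2,2,2) | none | (2,2,2,2) | | |
| 7 | 15 | (4,3,4,4) | none | (1,6,1,0) | | |
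| 8 | 28 | (7,7,7,7) | none | (1,1,1,1) | | |
| 9 | 51 | (12,14,12,13) | 1→0 twice, 1→2 twice | (1,0,1,0) | 30 | 32 |
| 10 | 93 | (24,23,23,23) | 0→1 twice, 0→3, 1→2 | (0,0,1,0) | 57 | 64 |
| 11 | 170 | (42,43,42,43) | 1→0, 3→0 | (2,0,6,0) | 110 | 128 |
| 12 | 315 | (78,79,79,79) | 2→1, 2→3, 1→0 twice, 3→0 twice | (0,0,1,0) | 224 | 256 |

For $n\le8$, the heavy conditions at vertex $i$ are $a_i$ nodes in $X_{n-2}$, which are good by earlier cases. For $n\ge9$, apply Lemma 3 at each vertex $i$, with $\alpha=a_i$ and with $\rho$ the number of pairs based at the two neighbouring vertices. Proposition 2 then applies, through (b) for $n=10,12$ and through (a) otherwise. Smaller values of $k$ follow by passing to sublists.

### Induction for $n\ge13$

We may take $k$ maximal, so that $1\le e\le n+1$. Distribute $k$ plain nodes as evenly as possible. The load at vertex $i$ is $k+da_i-a_{i+2}$. We first adjust parities.

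* If $d$ is even, then $e\equiv k\pmod2$. Move at most two nodes so that $a_0$ is even and $a_1\equiv a_2\equiv a_3\equiv k\pmod 2$. Take the target slack $(0,0,e,0)$.
* If $d$ is odd, then $e$ is even. Move at most one node so that $a_0+a_2$ is even. Take the target slack $(\pi,0,e-\pi,0)$, where $\pi\in\{0,1\}$ has the parity of $k$.

In both cases $\|a\|\le3$. The slack differs from the target by an even vector $v$ with sum zero and
$$\|v\|\le3(d+1)+e\le4n-2.$$
By $(**)$ applied to $v/2$, we reach the target with fewer than $2n$ pairs at each vertex. Since $a_i\ge k/4-3>4n$, there are enough nodes, and plain nodes remain at every vertex.

In Lemma 3 we have $\rho<4n$ and $p\le k/16+3/2$. Hence
$$M\le(n-1)p+\rho<\frac{n-1}{n+1}\,2^{n-4}+\frac{11n}{2}\le2^{n-4}.$$
The last inequality is equivalent to $11n(n+1)\le2^{n-2}$, which holds for $n\ge13$. In particular $(n-3)p<2^{n-4}$, so $p$ nodes are good in $X_{n-4}$ by induction. Lemma 3 and Proposition 2(b) complete the proof of Theorem A. ∎

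## 5. Proof of Theorem B

### Multi-affine models

**Lemma 4.** *For each type and all large $d$, there is an embedding $\Theta\subset X_d$ such that $V_d\to\mathcal O/I'$ is onto, some member of $V_d$ is exact at $\Theta$, and some member of $V_d(-\Theta)$ has nonzero differential at the support.*

*Proof.* For the node, use $\sum_{i<j}x_ix_j$ and $x_1$. Otherwise put $N=\tau+2$. Name the coordinates $x_{jk}$ (for $j\le c$, $k\le N$) and $u_1,\dots,u_r$, where $r\ge cN+2$. Let $K$ be the ideal generated by the *normal coordinates* $x_{jk}-x_{j1}$ (for $k\ge2$) and $u_i$. Its zero set is $D\cong\mathbb C^c$, with coordinates $y_j=x_{j1}$. Define $\Theta\subset D$ at the origin by $I=K+(g,\partial g)$.

A polynomial is determined modulo $K^2$ by the restrictions to $D$ of itself and its partial derivatives. Among monomials in the $x_{jk}$ with a fixed restriction $y^\alpha$, these data are affine functions of the exponent matrix. If all $\alpha_j<N$, that matrix is an affine combination of $0/1$ matrices with the same row sums. So such a monomial is congruent modulo $K^2$ to a multi-affine polynomial.

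The same then holds for its product with one $u_i$. Monomials of degree at least two in the $u_i$ lie in $K^2$. Thus $V_d$ surjects onto $\mathcal O/(K^2+\mathfrak m^N)$, and hence onto $\mathcal O/I'$.

Choose $F\in V_d$ with $F\equiv g(y)$ modulo $K^2+\mathfrak m^N$. Multiply each $x_{jk}-x_{j1}$, $k\ge2$, by its own $u_i$. Add these products and the second elementary symmetric function of the remaining $u_i$. This gives a multi-affine, nondegenerate quadratic form $Q_0$ in the normal coordinates.

Modulo $\mathfrak mI$, the function $F+\lambda Q_0$ and its $y$-derivatives are $g$ and $\partial g$. Its normal derivatives lie in $I$, and after division by $\lambda$ they tend to generators of $K$ as $\lambda\to\infty$. So it is exact for large $\lambda$. Finally, $u_1$ vanishes on $\Theta$ and has nonzero differential. ∎

We use these embeddings for all plain pieces.

### Independence with polynomial room

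**Lemma 5.** *Let $T_1,\dots,T_r\subset V_d^*$ be subspaces of dimension at most $b$, with $\sum\dim T_i\le2^d-b^2$. Then general $G$-translates of them are independent.*

*Proof.* Otherwise a sum $U$ of general translates of some of them meets a fixed translate $T$ of another nontrivially. We claim that, if $U\ne V_d^*$, adding one more general translate of a suitable summand increases $\dim(U\cap T)$.

Suppose not. Then replacing any one summand by a new general translate leaves $U\cap T$ unchanged. Indeed, the old and new intersections both equal the one obtained by including both translates. Replacing the summands one at a time shows that $T^0=U\cap T\ne0$ does not depend on the general translates chosen.

Any fixed translate of $T^0$ then also lies in the general $U$. Since $V_d^*$ is an irreducible $G$-module, finitely many such translates span it. So $U=V_d^*$, which proves the claim.

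We therefore reach $V_d^*$ after at most $b-1$ additions. This contradicts the bound on $\sum\dim T_i$. ∎

### Moving $\kappa$ units of load

**Nodes.** Here we use the four-qubit defect. Write $Z=Y\times X_4$, fix $y\in Y$, and take three general points $(u_j,s_j)\in X_5$. Put nodes at $(y,u_j,\varepsilon s_j,0)$. For $\varepsilon\ne0$ their conditions are independent, because three general double points of $X_5$ are independent.

The three conditions on $\partial_tf$ tend to $f_3(y,u_j)=0$. The others have the form $\varphi(f_0)+\varepsilon\psi(f_1)=0$, with $(\varphi,\psi)$ in a fixed space of dimension $3d+6$. Their limit is spanned by all the $\varphi$, and by those $\psi$ for which $\varphi=0$.

The functionals $\varphi$ say that $f_0$ is singular at the three points $(y,u_j)$. Since $\dim\sigma_3(X_4)=13$, they have rank $14+3(d-4)=3d+2$. The resulting piece has load $(3d+2,4,0,3)$. Replacing three plain nodes at vertex $0$ by it moves one unit from vertex $0$ to vertex $1$.

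**Other types.** Take $\Theta\subset Z$ from Lemma 4, with support $z$. Choose a nonzero element $\beta$ of the socle of $R$. Lift $\Theta$ to $X$ by $s=\beta/\varepsilon$, $t=0$. The conditions are $f_0,f_1\in V_d(-\Theta)$, together with
$$\varepsilon\,df_0+\beta\,df_1(z)=0\ \text{ in }R^d,\qquad \varepsilon f_3+\beta f_2(z)=0\ \text{ in }R .$$

On $V_d(-\Theta)$, the map $f_0\mapsto df_0$ has image $dI\cong I/I'$, of dimension $w_d-\tau$. The map $f_1\mapsto\beta\,df_1(z)$ has image $E$ of dimension $d-c$. We have $E\subset dI$, since $\beta\,df_1(z)=d(\tilde\beta f_1)$ for any lift $\tilde\beta$ of $\beta$.

As $\varepsilon\to0$, the two displayed equations therefore tend to
$$df_0\in E,\qquad df_1(z)=0,\qquad f_3|_\Theta\in\mathbb C\beta,\qquad f_2(z)=0.$$
We call this the *split piece*. Its load is
$$(w_d-d+c,\ \tau+d-c,\ 1,\ \tau-1),$$
and its contribution to $f_2$ is light.

Replace $\tau$ such pieces by $\tau-1$ plain pieces at vertex $0$ and one plain piece at vertex $1$. The load changes by $(-\kappa,\kappa,0,0)$, because $w_d-\tau-\tau(d-c)=c\tau-\omega=\kappa$.

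### The placement

We may assume that the fixed set of types contains the node. All implied constants below depend only on this set.

To prove goodness, add nodes as long as the assumed lower bound on $e$ still holds. To prove $L(\Theta)=0$, remove points as long as the assumed upper bound on $e$ still holds. In both cases we reduce to $e=O(n)$. Since every point imposes $O(n)$ conditions, some type occurs at least $\delta2^n/n$ times, for a constant $\delta>0$. Call it *abundant*, and let $\kappa$ be its invariant.

Choose any type in $S$ as the test type, and put a plain piece of it at vertex $2$. Put a plain piece of the abundant type at vertex $0$. Divide the remaining points of each type into groups of four, and place each group symmetrically under rotation of the square. Use split pieces for the abundant type if it is not the node, and plain pieces in all other cases. Place the leftover points, at most three of each type, as plain pieces anywhere.

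All slacks are now $O(n)$. By $(**)$, using $O(n)$ points of the abundant type, we can reach any slack vector of size $O(n)$ that has the same sum and the same residues mod $\kappa$. We choose it as follows.

* For goodness in part (1), we have $\kappa=1$. Take $(0,0,e,0)$.
* For goodness in part (2), take $1\le e_0\le\kappa$ and $0\le e_1,e_3<\kappa$. Then $e_2\ge1$.
* For vanishing, take $-\kappa<e_0,e_1,e_3\le0$. Then $e_2\le e+3(\kappa-1)\le0$, in both parts.

Every vertex still carries at least $\delta'2^n/n$ light conditions, for a constant $\delta'>0$. So its heavy conditions number at most $2^d+O(n)-\delta'2^n/n$.

Let $\tau$ now refer to the test type. At vertices $1,2,3$, enlarge the contribution of the test piece to the space of all functionals that depend only on the jet of order $\tau+1$ at $z_0$. This space and all other contributions have dimension bounded by a polynomial in $n$. Hence, for large $n$, Lemma 5 applies at every vertex to the enlarged heavy conditions.

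It follows that the heavy conditions are independent. It also follows that, for $i=1,2,3$, every jet of order $\tau+1$ of a form at $z_0$ is attained by a solution of the heavy conditions on $f_i$ coming from the other pieces. By Lemma 4, some solution of the heavy conditions on $f_2$ is exact at $\Theta_0$. Likewise, for $i=1,3$, some solution of the heavy conditions on $f_i$ has $df_i(z_0)\ne0$.

Proposition 2 now gives the vanishing statements. It also gives independence and exactness at the test type, through (b) in part (1) and through (a) in part (2). The test type was arbitrary, so Theorem B follows. ∎

## References

[AOP] H. Abo, G. Ottaviani, C. Peterson, *Induction for secant varieties of Segre varieties*, Trans. Amer. Math. Soc. 361 (2009), 767–792.

[BBC] E. Ballico, A. Bernardi, L. Chiantini, *On the dimension of contact loci and the identifiability of tensors*, arXiv:1706.02746.

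[BC] C. Bocci, L. Chiantini, *On the identifiability of binary Segre products*, arXiv:1105.3643.

[CGG] M. V. Catalisano, A. V. Geramita, A. Gimigliano, *Secant varieties of $\mathbb P^1\times\dots\times\mathbb P^1$ ($n$-times) are NOT defective for $n\ge5$*, J. Algebraic Geom. 20 (2011), 295–327.

[CM] A. Casarotti, M. Mella, *From non defectivity to identifiability*, arXiv:1911.00780.

[COV] L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, *An algorithm for generic and low-rank specific identifiability of complex tensors*, arXiv:1403.4157.

[HLT] F. Holweck, J.-G. Luque, J.-Y. Thibon, *Entanglement of four-qubit systems: a geometric atlas with polynomial compass II (the tame world)*, J. Math. Phys. 58 (2017), arXiv:1606.05569.

[MY] J. Mather, S. S.-T. Yau, *Classification of isolated hypersurface singularities by their moduli algebras*, Invent. Math. 69 (1982), 243–251.

[TC] A. Taveira Blomenhofer, A. Casarotti, *Nondefectivity of invariant secant varieties*, arXiv:2312.12335.

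[WZ] J. Weyman, A. Zelevinsky, *Singularities of hyperdeterminants*, Ann. Inst. Fourier 46 (1996), 591–644.
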